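\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title{Exact expansions for renewal functions and ruin probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when a renewal function, proper or defective, equals the sum of its residue series over all complex roots of the Lundberg equation $g(z)=a$. For every distribution with a meromorphic moment generating function $g$, the identity holds for almost every $a>1$, with no assumption on growth or on the roots. If $\E\exp(\delta X^p)<\infty$ for some $\delta>0$ and $p>1$, the number of exceptional values of $a$ is smaller than $1/(2(p-1))$, and this bound is optimal. Two sharp exponents follow. For $p\ge3/2$ the series, suitably grouped, always represents the renewal function. For $p\ge5/4$ and simple roots, it does so whenever it converges absolutely. In the compound Poisson risk model we obtain an exact form of the Cram\'er--Lundberg approximation for almost every premium rate, with absolute convergence when the claims have tails lighter than Poisson.
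\end{abstract}

\section{Introduction}

Consider a renewal process whose inter-arrival time $X$ has distribution $F$ on $(0,\infty)$. Its renewal function $U$ is the member $a=1$ of the family
\[
U_a(x)=\sum_{n\ge0}a^{-n-1}F^{*n}(x),\qquad x\ge0,\quad a\ge1 .
\]
We call $a$ the \emph{level}. For $a>1$, $(a-1)U_a$ is the distribution function of a geometric sum, the object behind ruin probabilities and stationary waiting times. We assume throughout that $g(z)=\E e^{zX}$ extends from $\{\Re z<0\}$ to a meromorphic function on $\C$. We have
\begin{equation}\label{laplace}
\int_0^\infty e^{zx}U_a(x)\,dx=-\frac1{z(a-g(z))},\qquad \Re z<0 .
\end{equation}
Let $\cZ_a\subset\{\Re z\ge0\}$ consist of $0$ and the roots of $g(z)=a$. Formal inversion of \eqref{laplace} suggests the exact expansion
\begin{equation}\label{series}
U_a(x)=\sum_{\zeta\in\cZ_a}R_\zeta(x),\qquad
R_\zeta(x)=\operatorname{Res}\Big(\frac{e^{-xz}}{z(a-g(z))};\zeta\Big).
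\end{equation}
A simple root $\zeta\ne0$ contributes $-e^{-x\zeta}/(\zeta g'(\zeta))$. The term $R_0(x)$ is $1/(a-1)$ if $a>1$. If $a=1$ it is $x/\mu+\mu_2/(2\mu^2)$, where $\mu=\E X$ and $\mu_2=\E X^2$.

Series of this kind were the basis of Lotka's treatment of the renewal equation \cite{Lotka}. Feller \cite{Feller} showed that their validity amounts to a partial fraction expansion of the Laplace transform, which need not exist. The \emph{asymptotic} validity of \eqref{series} as $x\to\infty$ was studied by Stone \cite{Stone}, Dombry and Rabehasaina \cite{DR} and Kolesko, Meiners and Tomic \cite{KMT}; see also \cite{RVV}. Exact expansions are known for special classes: rational $g$ \cite{AB}, mixtures of exponentials \cite{KM}, and kernels of bounded support. The last case belongs to the theory of delay equations \cite{BC,VL}, and is treated under regularity assumptions for scale functions and queues in \cite{KP,Wen}. Dombry and Rabehasaina, whose paper is our starting point, consider general meromorphic $g$. In the non-lattice case they prove \eqref{series} for $a=1$ assuming that all roots are real and simple, that the series converges absolutely, and that $|1-g|$ obeys two lower bounds \cite[Corollary 4]{DR}.

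We show that no such assumption is needed for almost every level. For tails of Weibull type we then find exactly how many levels can fail, and in which way. The tools are classical. Averaging a fractional power over a parameter, by means of Kolmogorov's inequality, is an idea familiar from the work of Aizenman and Molchanov \cite{AM}. The count rests on Carleman's proof of the Denjoy--Carleman--Ahlfors theorem \cite[Chapter 8]{Hayman}, refined to include the critical order. For the theorems of Iversen and Lindel\"of we refer to \cite{GO,Hayman}.

Section 2 contains the results on renewal functions and some examples. Section 3 applies them to ruin probabilities. The proofs occupy Sections 4 and 5.

\section{Exact expansions for the renewal function}

\subsection{Main results}

The distribution $F$ may be lattice or singular. As for Fourier series, the value to expect at a jump is $U_a^*(x)=\frac12(U_a(x)+U_a(x-))$. An \emph{exhaustion} is an increasing sequence of finite sets $A_n$ with union $\cZ_a$. We call the level $a$ \emph{regular} if there is an exhaustion such that
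\begin{equation}\label{regular}
U_a^*(x)=\lim_{n\to\infty}\sum_{\zeta\in A_n}R_\zeta(x)\qquad\text{for all }x>0,
\end{equation}
and \emph{exceptional} otherwise.

\begin{theorem}\label{ae}
Let $g$ be meromorphic on $\C$. For Lebesgue almost every $a>1$, all roots are simple and \eqref{regular} holds with $A_n=\{\zeta\in\cZ_a:|\zeta|<n^2\}$.

Moreover, for almost every real $s$ with $\E e^{sX}<\infty$, the level $1$ is regular for the tilted distribution $F_s(dx)=e^{sx}F(dx)/g(s)$.
\end{theorem}

To say more about a given level, such as $a=1$, we use the condition
\begin{equation}\label{Mp}
\E\exp(\delta X^p)<\infty\quad\text{for some }\delta>0,
\end{equation}
where $p>1$. We call a level \emph{deceptive} if all but finitely many roots are simple and, for some $x>0$, the series \eqref{series} converges absolutely to a sum different from $U_a(x)$. The series then converges absolutely to a continuous function on $[x,\infty)$. Since $U_a$ is right-continuous, a deceptive level is exceptional.

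\begin{theorem}\label{count}
Assume \eqref{Mp}. Let $k$ be the number of exceptional levels in $[1,\infty)$, and let $l\le k$ be the number of deceptive ones. Then
\begin{equation}\label{defect}
k+l<\frac1{2(p-1)} .
\end{equation}
\end{theorem}

This inequality cannot be improved, and the bad levels can be placed anywhere.

\begin{theorem}\label{sharp}
Let $a_1,\dots,a_k\ge1$ be distinct, let $l$ of them be marked, and let $p>1$ satisfy \eqref{defect}. There is a distribution $F$ with a smooth decreasing density on $[0,\infty)$ which satisfies \eqref{Mp} and has the following properties.
\begin{itemize}
\item[(i)] Each marked level is deceptive. Its series converges absolutely for all $x>0$, and the sum differs from $U_{a_j}(x)$ outside a discrete subset of $(0,\infty)$.
\item[(ii)] Each unmarked level is exceptional. For every exhaustion, the partial sums are unbounded for a dense set of $x>0$.
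\end{itemize}
\end{theorem}

The cases $(k,l)=(1,0)$ and $(1,1)$ give two thresholds for the ordinary renewal function.

\begin{cor}\label{thresholds}
\begin{itemize}
\item[(i)] If \eqref{Mp} holds with $p=3/2$, then $U$ has the exact expansion \eqref{regular}. This statement is false for every $p\in(1,3/2)$.
\item[(ii)] If \eqref{Mp} holds with $p=5/4$ and the roots of $g(z)=1$ are simple, then
\[
U(x)=\frac x\mu+\frac{\mu_2}{2\mu^2}-\sum_{g(\zeta)=1,\ \zeta\ne0}\frac{e^{-x\zeta}}{\zeta g'(\zeta)}
\]
at every $x>0$ where the series converges absolutely. For every $p\in(1,5/4)$, the level $1$ can be deceptive.
\end{itemize}
\end{cor}

Here is an informal explanation of \eqref{defect}. Under \eqref{Mp}, $g$ is entire of order at most $\rho=p/(p-1)$. A level $a$ can fail only if $g\to a$ along two conjugate curves. Thus $k$ such levels split the right half-plane into $2k+1$ regions where $g$ is large. At a deceptive level, the partial fraction expansion also misses an entire function, which is large in two further regions. Each region needs an angle $\pi/\rho$. This leads to $2k+2l+1<\rho$, which is \eqref{defect}.

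\subsection{Examples}

\begin{example}
Let $X$ be the absolute value of a standard Gaussian variable, so that $\mu=\sqrt{2/\pi}$. Then $g'(z)=zg(z)+\mu$ and $g(z)+g(-z)=2e^{z^2/2}$. The first identity shows that the roots of $g=1$ are simple. The second shows that $e^{\zeta^2/2}\to1/2$ along the roots, so that $|\arg\zeta|\to\pi/4$. Their number grows polynomially, and Corollary \ref{thresholds} gives the absolutely convergent formula
\[
U(x)=\frac x\mu+\frac\pi4-\sum_{g(\zeta)=1,\ \zeta\neq0}\frac{e^{-x\zeta}}{\zeta(\zeta+\mu)},\qquad x>0 .
\]
\end{example}

\begin{example}
Let $\mathbb P(X>x)=\varrho(x)$ be Dickman's function, defined by $\varrho=1$ on $[0,1]$ and $x\varrho'(x)=-\varrho(x-1)$ for $x>1$. By \cite[Chapter III.5]{Ten},
\[
g(z)-1=\mu z\exp\int_0^z\frac{e^t-1}t\,dt .
\]
Hence $\cZ_1=\{0\}$ and the series reduces to its linear term, whereas $U=1$ on $[0,1]$. This is an explicit deceptive level with $g$ entire, of infinite order.
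\end{example}

\section{Application to ruin theory}

In the compound Poisson model, claims arrive at rate $\alpha$ and are independent copies of a variable $Z>0$ with mean $m$. Premiums are collected at rate $c>\alpha m$. Let $\psi(x)$ be the probability of eventual ruin with initial reserve $x$. Write $G(z)=\E e^{zZ}$, and let $\mathcal L_c$ be the set of non-zero roots of the Lundberg equation
\begin{equation}\label{lundberg}
\alpha(G(z)-1)=cz .
\end{equation}
With simple roots, the expansion in question is
\begin{equation}\label{ruin}
\psi(x)=\sum_{\zeta\in\mathcal L_c}\frac{c-\alpha m}{\alpha G'(\zeta)-c}\,e^{-\zeta x},\qquad x>0 .
\end{equation}
Its leading term is the Cram\'er--Lundberg approximation. For entire $G$, it is obtained as an asymptotic series in \cite[Theorem 10]{DR}. The words exceptional and deceptive apply to premium rates as they do to levels, with residues at multiple roots.

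\begin{theorem}\label{thmruin}
\begin{itemize}
\item[(i)] If $G$ is meromorphic on $\C$, then for almost every $c>\alpha m$ formula \eqref{ruin} holds for all $x>0$, the sum being the limit of the sums over $|\zeta|<n^2$.
\item[(ii)] If $\E\exp(bZ\log(1+Z))<\infty$ for all $b>0$, then for almost every $c>\alpha m$ the series converges absolutely to $\psi(x)$ for all $x>0$.
\item[(iii)] If $Z$ satisfies \eqref{Mp}, the numbers $k$ and $l$ of exceptional and deceptive premium rates satisfy \eqref{defect}, and this bound is optimal. In particular no rate is exceptional if $p\ge3/2$, and none is deceptive if $p\ge5/4$.
\end{itemize}
\end{theorem}

\begin{example}
In (ii), no single value of $b$ suffices. Let $Z$ be Poisson with mean $1$; claims of size zero can be discarded without changing \eqref{lundberg} or \eqref{ruin}. For large $n$ and integers $0\le j\le\log n$, the map
\[
z\mapsto2\pi in+\operatorname{Log}\big(1+\operatorname{Log}(1+cz/\alpha)+2\pi ij\big)
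\]
is a contraction of the disc $|z-2\pi in|\le\sqrt n$. The fixed points are distinct roots of \eqref{lundberg}, with $|e^\zeta|\asymp\log n$ and $|G'(\zeta)|\asymp n\log n$. The series of absolute values therefore dominates a multiple of $\sum_n n^{-1}(\log n)^{-x}$. It diverges for $x\le1$, whatever the premium rate. Scaling $Z$ gives an example for any prescribed $b$.
\end{example}

\section{Proofs for Section 2}

In this section $C$ and $c$ are positive constants that may change from line to line, and $H=\{\Re z>-1\}$. The function $e^{-x}U_a(x)$ is integrable and locally of bounded variation. So \eqref{laplace} and the Dirichlet--Jordan theorem give
\begin{equation}\label{inv}
U_a^*(x)=\lim_{T\to\infty}\frac1{2\pi i}\int_{-1+iT}^{-1-iT}\frac{e^{-xz}\,dz}{z(a-g(z))},\qquad x>0 .
\end{equation}
By the residue theorem, \eqref{regular} follows if we can close these segments by arcs in $H$ that enclose the sets $A_n$ and on which the integral tends to $0$.

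\subsection{Proof of Theorem \ref{ae}}

We use the following form of Kolmogorov's inequality.

\begin{lemma}\label{kolm}
Let $\nu$ be a complex measure on $\C$ whose support meets $\R$ in a finite set, and let $N(a)=\int(w-a)^{-1}\nu(dw)$. Then
\[
\int_\R|N(a)|^{2/3}\frac{da}{1+a^2}\le C\|\nu\|^{2/3},
\]
where $\|\nu\|$ is the total variation and $C$ is absolute.
\end{lemma}

\begin{proof}
By subadditivity and symmetry, we may assume that $\nu$ is positive and carried by $\{\Im w\le0\}$. Then $N$ maps the upper half-plane to itself and $|N(i)|\le\|\nu\|$. The harmonic function $h=\Re\big((-iN)^{2/3}\big)$ satisfies $h\ge\frac12|N|^{2/3}$ there. Being positive, it satisfies $\int h(a+iy)(1+a^2)^{-1}da\le\pi h(i+iy)$ for $y>0$. Let $y\downarrow0$ and use Fatou's lemma.
\end{proof}

For $r\ge4$, let $\Gamma_r=\{|z|=r,\ \Re z\ge-1,\ \Im z\ge0\}$, and let $z_r$ be its endpoint on $\partial H$. The function $g(z)-g(r^2/z)$ is meromorphic on $\C\setminus\{0\}$, equals $2i\Im g(z)$ on $\Gamma_r$, and tends to $-1$ as $z\to-\infty$. Hence $g$ takes only finitely many real values on $\Gamma_r$. For all other real $a$, the function
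\[
J_r(x,s,a)=\int_{\Gamma_r}\frac{e^{-x(z-z_r)}\,dz}{(z-s)(a-g(z))}
\]
is holomorphic in $(x,s)\in\C\times\{|s|<r\}$.

On $\Gamma_r$ we have $|\arg(z-z_r)|\le\pi/4$. So if $|\arg x|\le\pi/8$ and $|s|\le r/2$, the measure $e^{-x(z-z_r)}dz/(z-s)$ has total variation at most $C/(r|x|)$. Lemma \ref{kolm}, applied to its image under $g$, gives
\[
\int_\R|J_r(x,s,a)|^{2/3}\frac{da}{1+a^2}\le C(r|x|)^{-2/3}.
\]
Let $Q\subset(0,\infty)\times\R$ be compact. Since $|J_r|^{2/3}$ is plurisubharmonic in $(x,s)$, its supremum over $Q$ is at most a constant times its integral over a small complex neighbourhood of $Q$. For large $r$ this yields
\[
\int_\R\sup_{Q}|J_r(\cdot,\cdot,a)|^{2/3}\frac{da}{1+a^2}\le C_Q\,r^{-2/3}.
\]
The right side is summable along $r=n^2$. Thus, for almost every $a$, we have $J_{n^2}(x,s,a)\to0$ for all $x>0$ and all real $s$.

Now $|e^{-xz_r}|=e^x$, and the lower arc is handled by conjugation. Taking $s=0$ proves \eqref{regular}. The roots are simple unless $a$ is one of the countably many critical values of $g$.

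Next let $s>0$ with $\E e^{sX}<\infty$, and put $a=g(s)$. After translating the variable by $s$, the integrand of \eqref{inv} for $F_s$ at level $1$ becomes $ae^{xs}e^{-xz}/((z-s)(a-g(z)))$. Formula \eqref{inv} is valid on any vertical line to the left of $0$. Hence the level $1$ is regular for $F_s$ unless $g(s)$ lies in the null set above. As $g'(s)>0$, this excludes a null set of $s$. Applying the result to $F_{-1},F_{-2},\dots$ covers negative $s$. \qed

\subsection{Proof of Theorem \ref{count}}

Assume \eqref{Mp} and put $\rho=p/(p-1)$. By Young's inequality, $g$ is entire and
\begin{equation}\label{growth}
|g(z)|\le\exp\big(C(1+(\Re z)^+)^\rho\big).
\end{equation}
By Jensen's formula, $\cZ_a$ has $O(r^\rho)$ points in $|z|\le r$. Note also that $|a-g|\ge1-g(-1)>0$ on $\partial H$. Fix an integer $N\ge\rho+3$.

\begin{prop}\label{asymp}
If $a$ is exceptional, then $g\to a$ along a simple curve going to infinity in the open upper half-plane.
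\end{prop}

\begin{proof}
Fix $\varepsilon\in(0,1]$. For $T\ge1$ put
\[
w(z)=\frac{(z+2)^2+T^2}{T},\qquad f(z)=\frac{(a-g(z))\,e^{\varepsilon z}}{(a+1)\,w(z)^N}.
\]
Both functions are real on $\R$. For $z\in\overline H$ with $\Im z\ge0$,
\begin{equation}\label{wlow}
|w(z)|\ge|z+2-iT|\ge\max(1,|z+1-iT|).
\end{equation}
So $f$ is holomorphic on $\overline H$, and $|f|\le1$ on $\partial H$. In Steps 1--3 the constants do not depend on $T$.

\medskip\noindent\textbf{Step 1: a starting point.}
Choose $r\ge1$ with $e^{\varepsilon r}>6(a+1)(3r+6)^N$. Since $F(\{0\})=0$, the mean of $g(r+i\theta)$ over $\theta\in[0,T]$ tends to $0$. We may therefore restrict $T$ to a sequence tending to infinity along which $|a-g(r+iT)|\ge1/2$. Then $z_T=r+iT$ satisfies $|f(z_T)|>3$ for large $T$.

By Montel's theorem we may also assume that $a-g(\cdot+iT)$ converges locally uniformly to an entire function. The limit vanishes neither at $-1$ nor at $r$. Join these points by a polygonal path in $H\cup\{-1\}$ that avoids its zeros. The translate by $iT$ is a path $\pi_T$ of fixed length from $-1+iT$ to $z_T$, on which $|a-g|\ge c$ for large $T$.

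\medskip\noindent\textbf{Step 2: a short level set.}
Let $L\ge1$ and $\Delta_L=\{z\in H:|z+1-iT|\le L\}$. For $2<|\omega|<3$, the entire function $w^N(f-\omega)$ has modulus at least $1$ at $-1+iT$. Its modulus is at most $\exp(CL^\rho)$ within distance $2L$ of that point. By Jensen's formula, $f$ takes the value $\omega$ at most $CL^\rho$ times in $\Delta_L$. The area formula and the Cauchy--Schwarz inequality give
\[
\iint_{\Delta_L\cap\{2<|f|<3\}}|f'|\le CL\Big(\iint_{\Delta_L\cap\{2<|f|<3\}}|f'|^2\Big)^{1/2}\le CL^{1+\rho/2}.
\]
Summing over dyadic $L$, using \eqref{wlow} and symmetry, we find that the integral of $|f'||w|^{1-N}$ over $H\cap\{2<|f|<3\}$ is at most $C$. By the coarea formula there is a regular value $t\in(2,3)$ of $|f|$ with
\begin{equation}\label{length}
\int_{\{z\in H:|f|=t\}}|w|^{1-N}|dz|\le C .
\end{equation}
This level set is a locally finite union of disjoint analytic curves. Each is closed or goes to infinity in both directions, so each divides the plane into two sides. Let $D$ be the component of $\{z\in H:|f|>t\}$ containing $z_T$. If $\beta$ is a component of $\partial D$, then $D$ lies on one side of $\beta$, and the points on that side sufficiently near $\beta$ belong to $D$.

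\medskip\noindent\textbf{Step 3: the case where $D$ meets $\R$.}
Then $D$ is symmetric and contains $\bar z_T$. Follow the segment from $z_T$ to $\bar z_T$. On meeting a component $\beta$ of $\partial D$, follow $\beta$ to its last intersection with the segment. Beyond that point the segment is on the same side of $\beta$ as $\bar z_T$, so it re-enters $D$. After finitely many such detours we have a path in $\overline D$ from $z_T$ to $\bar z_T$. By \eqref{wlow} and \eqref{length}, $\int|w|^{1-N}|dz|\le C$ along it.

As $T\to\infty$, $f\to0$ locally uniformly, so the path leaves every compact set. By \eqref{wlow}, $|zw(z)|\ge T/2$ on it for large $T$. Also $e^{-\varepsilon\Re z}/|a-g|\le|w|^{-N}$ on $\overline D$. Add $\pi_T$ and its conjugate, and erase loops. We get a simple arc $\Gamma$ from $-1+iT$ to $-1-iT$, leaving every compact set as $T\to\infty$, with
\[
\int_\Gamma\frac{e^{-\varepsilon\Re z}}{|z(a-g(z))|}\,|dz|\le\frac CT .
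\]

Suppose this case occurs for every $\varepsilon$ and all large $T$ in the corresponding sequence. For $\varepsilon=1/n$, choose $T\ge n$ so large that the last integral is at most $1/n$ and that $\Gamma$ encloses all points of $\cZ_a$ that were enclosed before or have modulus at most $n$. Since $|e^{-xz}|\le e^xe^{-\varepsilon\Re z}$ on $\overline H$ for $x\ge\varepsilon$, the level $a$ is regular. As $a$ is exceptional, there must be $\varepsilon$ and $T$ for which $D$ lies in the upper half-plane. Fix them.

\medskip\noindent\textbf{Step 4: the asymptotic curve.}
Another component $D_0$ of $\{|f|>t\}$ contains a real half-line $[r_0,\infty)$. Take a segment from $D$ to $D_0$, and let $\beta$ be the component of $\partial D$ through its last point in $\overline D$. Then $\beta$ separates $D$ from $D_0$.

The function equal to $\log(|f|/t)$ in $D$ and to $0$ elsewhere is subharmonic and vanishes outside $H$. By the Phragm\'en--Lindel\"of principle it is not $O(|z|^{1/2})$. Hence $|f(z)\exp(-\sqrt{z+2})|$ exceeds $t$ somewhere in $D$, while it is less than $t$ on $\partial D$. By Iversen's theorem it tends to infinity along a simple polygonal curve $\gamma\subset D$ going to infinity. By \eqref{growth}, after removing an initial piece,
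\[
\gamma\subset P:=\{\Re z>|z|^{1/(3\rho)}\}.
\]
Both $D$ and $D_0$ are unbounded, so $\beta$ is not a closed curve.

Join $\gamma$ to $[r_0,\infty)$, shortening them if necessary, to form a simple curve $\Lambda$ with both ends at infinity. For large $r_1$, the set $\{|z|>r_1\}\cap(P^c\cup\{\Im z<0\})$ is connected and misses $\Lambda$. It therefore lies on one side of $\Lambda$. The other side $\Omega$ satisfies $\Omega\cap\{|z|>r_1\}\subset P\cap\{\Im z>0\}$.

On every large circle, the arc running counterclockwise from the positive axis to its first meeting with $\gamma$ lies in $\Omega$ and joins $D_0$ to $D$. It therefore meets $\beta$. Since $\beta\cap\Lambda$ is bounded, one end of $\beta$ eventually stays in $\Omega$. Along this end,
\[
|a-g(z)|=t(a+1)|w(z)|^Ne^{-\varepsilon\Re z}\longrightarrow0 .\qedhere
\]
\end{proof}

A deceptive level produces two more regions of growth. Call $u$ \emph{admissible} if it is a non-negative, locally Lipschitz, subharmonic function on $\C$, not identically zero, which vanishes outside $H$ and satisfies $u(z)\le C(2+\Re z)^\rho$ in $H$.

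\begin{lemma}\label{decept}
Let $a$ be deceptive and $\eta>0$. There are admissible functions $u^+$ and $u^-$, supported in the upper and lower half-planes, with the following property. For all $r$ outside a set of finite measure, $|g(z)-a|<\eta$ whenever $|z+1|=r$ and $u^\pm(z)>0$.
\end{lemma}

\begin{proof}
Take $x$ as in the definition, and put $h(z)=e^{-xz}/(z(a-g(z)))$. Let $\Pi$ be the sum of the principal parts of $h$. All but finitely many are of the form $R_\zeta(x)/(z-\zeta)$, and $\sum|R_\zeta(x)|<\infty$. So $\Pi$ converges, and $E=h-\Pi$ is entire and real on $\R$.

\emph{The function $E/(z+2)^N$ is unbounded in $H$.} On $\partial H$, both $h$ and $\Pi$ are bounded and square integrable. On this line, \eqref{laplace} and termwise integration give
\[
h(z)=-\int_{-x}^\infty e^{zt}U_a(x+t)\,dt,\qquad
\Pi(z)=-\int_0^\infty e^{zt}\sum_\zeta R_\zeta(x+t)\,dt .
\]
If $E$ had polynomial growth in $H$, it would be bounded there by the Phragm\'en--Lindel\"of principle, and so would belong to the Hardy space $H^2$ of this half-plane. The Paley--Wiener theorem would give $U_a(x+t)=\sum R_\zeta(x+t)$ for almost every $t>0$. Letting $t\downarrow0$ contradicts the choice of $x$.

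\emph{Growth of $E$.} Let $z=s+i\theta\in H$, and let $\Delta$ be the disc of centre $-1+i\theta$ and radius $2s+4$. By subharmonicity, the mean of $\log|a-g|$ over $\Delta$ is at least $\log(1-g(-1))$. With \eqref{growth}, this bounds the mean of $\log^+|h|$ by $C(2+s)^\rho$. The mean of $\log^+|\Pi|$ is bounded, because the mean of $1/|\cdot-\zeta|$ is at most $1$. Since $\Delta$ contains the disc of centre $z$ and radius $s+2$, we get $\log^+|E(z)|\le C(2+s)^\rho$.

\emph{The real axis.} For large real $s$, convexity gives $g'(s)/g(s)\le\log g(s+1)\le Cs^\rho$. Also $|g(s+i\theta)-g(s)|\le|\theta|g'(s)$ and $g(s)\to\infty$. So the distance from $s$ to $\cZ_a$ is at least $cs^{-\rho}$, and $E(s)=O(s^\rho)$.

Choose $M$ larger than the supremum of $|E(z)|/|z+2|^N$ on $\partial H\cup[-1,\infty)$. Define $u^\pm=\log^+(|E|/(M|z+2|^N))$ on $H\cap\{\pm\Im z>0\}$, and $u^\pm=0$ elsewhere. By the above and symmetry, both functions are admissible.

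Discard the radii $r$ within distance $|\zeta+1|^{-\rho-1}$ of $|\zeta+1|$ for some $\zeta\in\cZ_a$. They form a set of finite measure. On the remaining circles $|z+1|=r$ we have $\Pi=O(r^{\rho+1})$. If $u^\pm(z)>0$ there and $r$ is large, then $|h(z)|\ge1$, so $|g(z)-a|\le e^x/|z|<\eta$.
\end{proof}

The next lemma is the Denjoy--Carleman--Ahlfors bound in a half-plane. The inequality is strict because growth is measured by $\Re z$ rather than by $|z|$.

\begin{lemma}\label{carleman}
Let $n\ge2$ and let $u_1,\dots,u_n$ be admissible. Suppose that the sets $\{u_j>0\}$ are pairwise disjoint on the circle $|z+1|=r$ for all $r$ outside a set of finite measure. Then $n<\rho$.
\end{lemma}

\begin{proof}
Suppose $\rho\le n$, so that $u_j\le C(2+\Re z)^n$ in $H$. Write $z=-1+e^{t+i\theta}$ and, for large $t$,
\[
I_j(t)=\int u_j^2\,d\theta,\qquad \lambda_j(t)^2=\frac1{I_j(t)}\int(\partial_\theta u_j)^2\,d\theta .
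\]
We have $\Delta(u_j^2)\ge2|\nabla u_j|^2$ in the sense of distributions. So $I_j$ is convex, and $I_j'>0$ for large $t$. By the Cauchy--Schwarz inequality, almost everywhere
\[
I_j''\ge\frac{I_j'^2}{2I_j}+2\lambda_j^2I_j\ge2\lambda_jI_j' .
\]
Since $\log I_j'$ is non-decreasing, integration gives
\begin{equation}\label{prod}
\prod_jI_j'(t)\ge c\exp\Big(2\int_{t_0}^t\sum_j\lambda_j\Big).
\end{equation}
On the other hand, $I_j'(t)\le I_j(t+1)\le Ce^{2nt}$.

If $\{\theta:u_j>0\}$ has measure $\omega_j$, Wirtinger's inequality gives $\lambda_j\ge\pi/\omega_j$. Outside a set of $t\ge t_0$ of finite measure we have $\sum\omega_j\le\pi$, hence $\sum\lambda_j\ge n^2$. Now \eqref{prod} and the upper bounds force $I_j(t)\ge I_j'(t-1)\ge ce^{2nt}$ for each $j$.

Let $\eta>0$ be small and $e^t\ge1/\eta$. The function $v_j=(u_j-C(2\eta e^t)^n)^+$ vanishes for $\pi/2-\eta\le|\theta|\le\pi$. In $L^2(d\theta)$ we have $\|\partial_\theta v_j\|\le\|\partial_\theta u_j\|$. The lower bound on $I_j$ gives $\|v_j\|\ge(1-C'\eta^n)\|u_j\|$. Wirtinger's inequality for the $v_j$ yields, off the same set of $t$,
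\[
\sum_j\lambda_j\ge(1-C'\eta^n)\frac{\pi}{\pi-2\eta}\,n^2 .
\]
As $n\ge2$, the right side exceeds $n^2$ for small $\eta$. Then \eqref{prod} contradicts $I_j'\le Ce^{2nt}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{count}]
Take $k\ge1$ distinct exceptional levels $a_j$, of which $l$ are deceptive. Consider the $k$ curves of Proposition \ref{asymp}, their conjugates, and the negative axis, along which $g\to0$. Suitable tails of these curves are disjoint and divide the exterior of a disc into $2k+1$ regions.

The function $g$ is bounded on the boundaries of the regions, and unbounded in each of them. Indeed, one region contains a positive half-line. Every other region lies between two curves with different limits, so Lindel\"of's theorem applies.

Take $M$ larger than $1+\max a_j$ and than the bound on the boundaries. Restricting $\log^+(|g|/M)$ to each region gives $2k+1$ admissible functions. Lemma \ref{decept}, with $\eta$ small, gives $2l$ more. Together they satisfy the hypothesis of Lemma \ref{carleman}. Hence $2k+2l+1<\rho=1+1/(p-1)$.
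\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

We first build an entire function that is extremely close to $a_j$ in prescribed sectors. We then add a term of faster growth, which makes the inverse Laplace transform positive and preserves this property.

\medskip\noindent\textbf{Step 1: a model function.}
Let $\rho=p/(p-1)$ and choose $\sigma$ with $2k+2l+1<\sigma<\rho$. In particular $\sigma>3$. Put $\theta_0=0$ and, for $1\le j\le k$,
\[
\sigma(\theta_j-\theta_{j-1})=
\begin{cases}2\pi&\text{if $a_j$ is marked},\\ \pi+2\gamma&\text{otherwise}.\end{cases}
\]
Take $\gamma\in(0,\pi/4)$ so small that $\theta_k+\pi/(2\sigma)<\theta^*<\pi/2$ for some $\theta^*$. Put $\theta_{k+1}=\theta_k+\pi/\sigma$, and fix an integer $d$ with $e^{\pi d\tan\gamma}>5$.

Let $S_j=\{\theta_{j-1}<\arg z<\theta_j\}$, let $S_j^*$ be its conjugate, and let $e_j(z)=\exp((ze^{-i\theta_j})^\sigma)$. Define
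\[
V=\begin{cases}
e_{j-1}=e_j&\text{in $S_j$, if $a_j$ is marked},\\
e_{j-1}+e_j&\text{in $S_j$, if $a_j$ is unmarked},\\
e_k+1&\text{in }S_{k+1},\\
1&\text{for }\theta_{k+1}<\arg z\le\pi,
\end{cases}
\]
and $V(\bar z)=\overline{V(z)}$. When $V$ has two terms, at most one has modulus greater than $1$. In an unmarked sector $S_j$,
\begin{equation}\label{valley}
V=2e^{-\tau\tan\gamma}\cos\tau,\qquad \tau=-ie^{-i\gamma}\cos\gamma\,(ze^{-i\theta_{j-1}})^\sigma .
\end{equation}
Let $A=a_j$ on $S_j\cup S_j^*$ for $1\le j\le k$, and $A=0$ elsewhere.

\medskip\noindent\textbf{Step 2: removing the jumps.}
Let $\Sigma$ be the union of the rays $\arg z=\pm\theta_j$, $0\le j\le k+1$, oriented outwards. Suppose that on each ray we are given a function $\ell$ which is $C^1$ up to the origin and extends holomorphically to a small sector, where it decays faster than any power. Suppose also that the values at the origin add up to $0$. The Cauchy integral
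\[
\cC\ell(z)=\frac1{2\pi i}\int_\Sigma\frac{\ell(t)\,dt}{t-z}
\]
has jump $\ell$ across $\Sigma$. It is bounded, because the logarithmic singularities at $0$ cancel. Expanding the kernel, and rotating the rays slightly, shows that it has an asymptotic expansion in negative powers of $z$. This expansion is uniform in $\arg z$ and can be differentiated.

On each ray, the ratio $V_+/V_-$ of the one-sided limits is a quotient of two factors, each equal to $1$ or to $1+e^{-\omega|z|^\sigma}$ with $\Re\omega>0$. So $\ell_1=\log(V_+/V_-)$ satisfies the conditions above; its values at $0$ telescope. Hence
\[
\Phi=\big(Ve^{-\cC\ell_1}\big)^d
\]
is entire. The ratio $\Phi/V^d$ is bounded, bounded away from zero, and tends to $1$ at infinity. Next, $\ell_2=(A_+-A_-)/\Phi$ also satisfies the conditions, since $A$ jumps only on rays where $|V|\sim e^{|z|^\sigma}$. Hence
\[
g_0=A-\Phi\,\cC\ell_2
\]
is entire. By symmetry, $\Phi$ and $g_0$ are real on $\R$. Both are bounded by $\exp(C(1+(\Re z)^+)^\sigma)$.

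The function $\Phi$ has no zeros near the origin or in small sectors around the two real half-axes, and it is positive on $\R$. There, $\Lambda=\log\Phi$ is $O((1+(\Re z)^+)^\sigma)$. By Cauchy's estimates there is $\eta>0$ such that, for all real $u$ and $0\le j\le3$,
\begin{equation}\label{der}
|\Lambda^{(j)}(z)|\le C(1+u^+)^{\sigma-j}\quad\text{if }|z-u|\le\eta(1+u^+).
\end{equation}
It follows that, for all real $u$ and $\theta$,
\begin{equation}\label{quad}
\log|\Phi(u+i\theta)|\le\Lambda(u)+C\theta^2(1+u^+)^{\sigma-2}.
\end{equation}
Indeed, use Taylor's formula if $|\theta|\le\eta(1+u^+)$, and the growth bound otherwise.

\medskip\noindent\textbf{Step 3: positivity.}
We need two classical facts about the Mittag-Leffler function $K(z)=\sum_nz^n/\Gamma(1+n/\rho)$; see \cite{GKMR,Pollard}. It is the moment generating function of a continuous, strictly positive density $\check K$ on $[0,\infty)$. Also, uniformly in $\arg z$,
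\begin{equation}\label{ML}
K(z)-\rho e^{z^\rho}\mathbf 1_{\{|\arg z|\le\pi/\rho\}}\sim-\sum_{n\ge1}\frac{z^{-n}}{\Gamma(1-n/\rho)} .
\end{equation}

Let $W$ be an entire function with an asymptotic expansion in negative powers of $z$ in $|\arg z|\ge\theta^*$. Fourier inversion and Cauchy's theorem show that $W(z)=\int_0^\infty e^{zx}\check W(x)\,dx$, where $\check W$ is smooth on $[0,\infty)$ and
\begin{equation}\label{contour}
\check W(x)=\frac1{2\pi i}\int_{\Gamma_s}W(z)e^{-xz}\,dz,\qquad x,s>0 .
\end{equation}
Here $\Gamma_s$ is the boundary of $\{\Re z>s,\ |\arg z|<\theta^*\}$, oriented upwards. For $L\ge0$, let $\varphi_0$ and $\varphi_1$ be the inverse transforms of $g_0(z-L)$ and $K(z)\Phi(z-L)$.

We estimate $\varphi_1$ by the saddle point method, uniformly in $L\ge0$. Put $\chi(z)=z^\rho+\Lambda(z-L)$. By \eqref{der}, as $s\to\infty$,
\[
\chi(s)\sim s^\rho,\qquad\chi'(s)\sim\rho s^{\rho-1},\qquad v:=\chi''(s)\sim\rho(\rho-1)s^{\rho-2},
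\]
and $\chi'''=O(s^{\rho-3})$ on $|z-s|\le\eta$. For large $x$, choose $s$ with $\chi'(s)=x$.

On the vertical part of $\Gamma_s$, \eqref{ML} gives $|K(s+i\theta)|\le C\exp(s^\rho-c\theta^2s^{\rho-2})$. Since $\sigma<\rho$, \eqref{quad} bounds the integrand in \eqref{contour} by $Ce^{\chi(s)-xs}e^{-cv\theta^2}$ there. On the two rays, $K(z)\Phi(z-L)$ is bounded. Substituting $\theta=y/\sqrt v$ and using dominated convergence, we obtain
\[
\varphi_1(x)\sim\frac{\rho\,e^{\chi(s)-xs}}{\sqrt{2\pi v}},\qquad\varphi_1'(x)\sim-s\varphi_1(x)\qquad(x\to\infty),
\]
uniformly in $L$. The same contour gives $|\varphi_0(x)|+|\varphi_0'(x)|\le e^{Cs^\sigma-xs}=o(\varphi_1(x))$.

Thus $\varphi_1>0$ on some $[x_0,\infty)$, with $x_0$ independent of $L$. Let $h$ be the inverse transform of $\Phi-1$. Then $\varphi_1=\check K+\check K*(e^{-L\cdot}h)$, which tends to $\check K$ uniformly on $[0,x_0]$ as $L\to\infty$. Fix $L$ so that $\varphi_1>0$ on $[0,\infty)$. For some $C_1$,
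\[
|\varphi_0|+|\varphi_0'|\le C_1\varphi_1,\qquad\varphi_1'\le C_1\varphi_1 .
\]
For $M\ge2C_1+1$, the function $\varphi=\varphi_0+M\varphi_1$ is therefore positive, with $\varphi'\le2C_1\varphi$. Its transform is
\begin{equation}\label{g1}
g_1(z)=A(z-L)+\Phi(z-L)B(z),\qquad B(z)=MK(z)-\cC\ell_2(z-L).
\end{equation}
By \eqref{ML},
\[
B(z)=M\rho e^{z^\rho}\mathbf 1_{\{|\arg z|\le\pi/\rho\}}+b/z+O(z^{-2}),
\]
where $b\ne0$ for large $M$. The real solution $\kappa$ of $g_1(\kappa)=1$ tends to $-\infty$ as $M\to\infty$. Fix $M$ with $b\neq0$ and $\kappa<-2C_1$, and set
\[
F(dx)=e^{\kappa x}\varphi(x)\,dx,\qquad g(z)=g_1(z+\kappa).
\]
This is a probability distribution with a smooth decreasing density. By \eqref{contour}, $\varphi(x)\le e^{Cs^\rho-xs}$ for all $x,s\ge1$. Hence $\varphi(x)\le Ce^{-cx^p}$, and \eqref{Mp} holds.

\medskip\noindent\textbf{Step 4: the roots.}
Fix $j$ and consider roots of $g_1=a_j$ of large modulus. They lie in $|\arg z|<\theta^*$, since $g_1\to0$ elsewhere. Choose $\theta'$ with $\pi/(2\rho)<\theta'<\min(\pi/\rho,\pi/(2\sigma))$. There are three cases.

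\begin{itemize}
\item[(a)] $|\arg z|\le\theta'$. In a slightly larger sector, $|\Phi(z-L)|\ge e^{c|z|^\sigma}$ and
\[
(g_1(z)-a_j)/\Phi(z-L)=M\rho e^{z^\rho}+b/z+O(z^{-2}).
\]
At a root, the derivative of this function is asymptotic to $-\rho bz^{\rho-2}$. So $|g_1'|\to\infty$ along these roots.

\item[(b)] $|\arg z|>\theta'$ and $A(z-L)\ne a_j$. Here $B\sim b/z$ and $B'/B=O(1/z)$. At a root, \eqref{g1} gives $|\Phi(z-L)|\asymp|z|$. So $V(z-L)$ is large, one of its terms dominates, and $|\Phi'/\Phi|\asymp|z|^{\sigma-1}$. Again $|g_1'|=|a_j-A|\,|\Phi'/\Phi+B'/B|\to\infty$.

\item[(c)] $|\arg z|>\theta'$ and $A(z-L)=a_j$. The roots are the zeros of $\Phi(z-L)$ with $z-L\in S_j\cup S_j^*$. There are none if $a_j$ is marked. Otherwise they are the points where $\tau=\tau_n:=\pi(n+\frac12)$ in \eqref{valley}, evaluated at $z-L$, and their conjugates.
\end{itemize}
The roots of $g=a_j$ are the translates of those of $g_1=a_j$ by $-\kappa$, and their number grows polynomially. So the series \eqref{series}, without the roots of type (c), converges absolutely and locally uniformly for $x$ in a sector around $(0,\infty)$.

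\medskip\noindent\textbf{Step 5: marked levels.}
By Step 4, all but finitely many roots are simple, and the series converges absolutely to an analytic function on $(0,\infty)$. The function $U_{a_j}$ is analytic there too, because the ends of the line in \eqref{inv} can be bent onto the rays $\arg z=\pm\theta^*$. If (i) failed, the two functions would coincide. Then \eqref{laplace} and analytic continuation would give
\[
\frac1{z(a_j-g(z))}=-\int_0^1e^{zx}U_{a_j}(x)\,dx+e^z\,\Pi(z).
\]
Here $\Pi$ is the sum of the principal parts of $e^{-z}/(z(a_j-g(z)))$, whose residues are summable. Along the bisector of $S_j$, the distance to the roots tends to infinity, so the right side is $O(e^{|z|})$. But on this ray \eqref{g1} gives $|a_j-g(z)|\le e^{-c|z|^\sigma}$ for large $|z|$. This contradiction proves (i).

\medskip\noindent\textbf{Step 6: unmarked levels.}
Let $\zeta_n$ be the root of $g=a_j$ that corresponds to $\tau_n$. Then $|\zeta_n|\asymp n^{1/\sigma}$, $\zeta_{n+1}-\zeta_n\to0$ and $\Im\zeta_n\to\infty$. We compute $R_{\zeta_n}(x)$ on the circle $|\tau-\tau_n|=1$, on which $z-\zeta_n\to0$. By \eqref{valley} and \eqref{g1}, locally uniformly in $x$,
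\begin{equation}\label{res}
R_{\zeta_n}(x)=(b'+o(1))\,(-1)^{nd}\,\frac{\zeta_n}{\tau_n}\,e^{d\tau_n\tan\gamma-x\zeta_n}.
\end{equation}
Here $b'$ is a non-zero multiple of $\operatorname{Res}(e^{du\tan\gamma}/\sin^du;0)$. This residue is positive, because $u/\sin u$ has non-negative Taylor coefficients. Thus $b'\ne0$, and $|R_{\zeta_{n+1}}(x)/R_{\zeta_n}(x)|\to e^{\pi d\tan\gamma}>5$.

Fix a compact interval $I\subset(0,\infty)$ of positive length. Take a finite set of roots, and let $n$ be the largest index for which it contains $\zeta_n$ or $\bar\zeta_n$. If $n$ is large, the terms other than these two have total modulus at most $\frac12|R_{\zeta_n}(x)|+C$ on $I$. By \eqref{res} and $\Im\zeta_n\to\infty$, there is $x\in I$ where $R_{\zeta_n}(x)$ is real. At this point the sum over the finite set has modulus at least $\frac12|R_{\zeta_n}(x)|-C$, which tends to infinity with $n$.

So the partial sums along an exhaustion are not uniformly bounded on any interval. They are continuous, and Baire's theorem gives (ii). \qed

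\section{Proofs for Section 3}

Put $F(dx)=m^{-1}\mathbb P(Z>x)\,dx$ and $a=c/(\alpha m)>1$. Then $g(z)=(G(z)-1)/(mz)$, and $\mathcal L_c$ is the set of roots of $g=a$. The Pollaczek--Khinchine formula \cite[Chapter IV]{AA} reads
\[
\psi=1-(a-1)U_a ,
\]
and $U_a$ is continuous on $(0,\infty)$. At a root we have $\zeta g'(\zeta)=G'(\zeta)/m-a$. Hence \eqref{ruin} is exactly \eqref{series}, and part (i) of Theorem \ref{thmruin} follows from Theorem \ref{ae}.

If $Z$ satisfies \eqref{Mp}, so does $F$, and Theorem \ref{count} gives the bound in (iii). Conversely, let $f$ be the decreasing density constructed for Theorem \ref{sharp}, with all $a_j>1$. It is the integrated tail density of the claim law $\mathbb P(Z>x)=f(x)/f(0)$. This law satisfies \eqref{Mp}, by the bound on $\varphi$ in Step 3. This proves (iii).

For (ii), only absolute convergence remains to be shown. The inequality $rZ\le bZ\log(1+Z)+re^{r/b}$ shows that $\log G(r)=e^{o(r)}$. Let
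\[
Y=\{z:\Im z\ge0,\ g(z)\in[1,\infty)\}.
\]
Apart from isolated points, this is a locally finite union of analytic arcs in the first quadrant. The change of variable $a=g(z)$ along these arcs gives
\begin{equation}\label{average}
\int_1^\infty\sum_{\zeta\in Y,\ g(\zeta)=a}\frac{e^{-x\Re\zeta}}{(1+|\zeta|)|g'(\zeta)|}\,da=\int_Y\frac{e^{-x\Re z}}{1+|z|}\,|dz| .
\end{equation}
We estimate the right side by counting the intersections of $Y$ with two families of lines.

Fix $u\ge1$ with $G(-u)\le1/4$, and put $z_\theta=-u+i\theta$. For $\theta\ge u$,
\[
m\,\Im g(z_\theta)\ge\frac\theta{|z_\theta|^2}-\frac1{4|z_\theta|}\ge\frac1{4\theta}.
\]
Let $r$ be large and $Y_r=Y\cap\{\Re z\le r\}$. On $Y_r$ we have $m|z|\le G(r)+1$. For $j=1,2$, each $z\in Y_r$ can be written as $z_\theta+(1-ij)t$, where $t=\Re z+u\le r+u$ and $\theta=\theta_j(z)=\Im z+jt$. Thus
\[
u\le\theta_j(z)\le C(1+|z|)\le C'G(r).
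\]
The entire function
\[
t\mapsto g(z_\theta+(1-ij)t)-g(\bar z_\theta+(1+ij)t)
\]
vanishes at the real $t$ that correspond to points of $Y$. Its modulus is at least $1/(2m\theta)$ at $t=0$, and at most $2g(6(r+u))$ for $|t|\le2(r+u)$. By Jensen's formula, each line $\{\theta_j(z)=\theta\}$ meets $Y_r$ in at most $C\log G(7r)$ points. Since $|dz|\le C(|d\theta_1|+|d\theta_2|)$,
\[
\int_{Y_r}\frac{|dz|}{1+|z|}\le C\log G(7r)\int_u^{C'G(r)}\frac{d\theta}\theta=e^{o(r)} .
\]
So \eqref{average} is finite for every $x>0$. Take $x=1,\frac12,\frac13,\dots$ and use monotonicity in $x$ and conjugation. For almost every $a$, the series converges absolutely for all $x>0$. By (i), its sum is $\psi(x)$. \qed

\end{document}
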